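\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Det}{\mathop{\mathrm{Det}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newcommand{\Prob}{\mathop{\mathrm{Prob}}\nolimits}

\begin{document}

\title[Genealogy of particles in the TASEP on a ring]{Determinant solution for the TASEP with parallel update on a ring. Genealogy of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the totally asymmetric exclusion process with parallel update on a ring, let a blocked particle copy, with some probability, the colour of the particle that blocks it. For a particular copying probability the resulting lines of descent are the backwards paths, or geodesics, of the process. We obtain a determinant formula for the joint distribution of the configuration and of the ancestors of any $r$ particles. It holds at every density, for every initial configuration, and for hopping probabilities that depend both on the particle and on the hole it passes. The case $r=0$ contains the known transition probability, and each line of descent adds one contour integration. As consequences we find the complete joint law of the configuration and the ancestors of all particles, and the exact distribution of the time at which all lines of descent coalesce.
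\end{abstract}

\pacs{05.40.-a, 02.50.Ga, 02.30.Ik}
\maketitle

\section{Introduction}

This paper continues the line of work that began with the determinant formula of Sch\"{u}tz \cite{schutz} for the totally asymmetric simple exclusion process (TASEP). The formula was carried over to the ring by Priezzhev \cite{priezzhev}, and to the parallel update by Povolotsky and Priezzhev, first on the infinite lattice \cite{pp1} and then on the ring \cite{pp2}. In \cite{pp2} the transition probability of $P$ particles is a $P$-fold sum of determinants. The convergence argument given there requires the density to be at most $1/2$ and the hopping probability to be below $1/2$.

Much has been learned since. Baik and Liu \cite{bl} represented the continuous time transition probability by one contour integral of a determinant. Liao \cite{liao} did the same for the parallel update at any density, and derived the multi-point distributions and their relaxation time limit. The limiting objects have been constructed for general initial data \cite{bll,acs}. Particle-dependent hopping was solved on the line in \cite{rs}, and on the ring with sequential update in \cite{pogp}. Further inhomogeneous models on the line are treated in \cite{jr,mr}.

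The ring formulas just listed tell where the particles are. They do not tell which part of the initial state has put them there. That information is carried by the backwards paths \cite{ferrari,bf}, which follow a particle into the past and switch to its neighbour at each suppressed jump. They are geodesics of the associated percolation problem. The boundaries between their basins are competition interfaces, like those studied in \cite{fp}, and their coalescence governs the loss of memory on the ring \cite{ss}. Coalescence has mostly been studied through estimates, see e.g.\ \cite{bss}. The closest exact result known to us is that of Liu \cite{liu}, who found the distribution of one point of one geodesic in the plane.

Our aim is to solve the Cauchy problem for the TASEP on a ring together with this genealogy. We find the joint law of the configuration and of the origins of any number $r$ of non-coalescing paths, with hopping probabilities depending on both particles and holes. To our knowledge the result is new for $r\geq 1$, and its specialization to the infinite lattice is new as well. The case $r=0$ extends the transition probabilities of \cite{pp2,liao} to inhomogeneous hopping. The same formula allows most of the final positions to be summed out. This gives the distribution of the time at which all the paths merge.

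The method is a coordinate Bethe ansatz with a second level of spectral parameters. Such nested solutions are familiar from multi-species exclusion processes \cite{de,tw,gmw}. In particular, a two-level integral formula for the two-species TASEP on the line is given in \cite{gmw}, and a voter model is embedded into the multi-species TASEP in \cite{bb}. The feature exploited here is that the second level is free fermionic: its amplitude is a determinant of one-path amplitudes. The idea of describing a monotone map by its action on exterior powers appears in \cite{ht}. As in \cite{tw}, the initial condition is verified with the help of a product form of the amplitudes. No assumption on the completeness of the Bethe vectors is needed.

In section \ref{sec:model} we define the model and state the main formula. Section \ref{sec:bethe} contains the backward equation and its Bethe ansatz solution. Section \ref{sec:analytic} is devoted to the analytic structure of the amplitudes, which is used in section \ref{sec:initial} to verify the initial condition. In section \ref{sec:sums} we perform the summations that lead to the coalescence time and to the law of the whole genealogy. Section \ref{sec:conclusion} is a discussion.

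\section{Formulation of the model and results}\label{sec:model}

Take a ring of $L$ sites with $P\geq 2$ particles and $N=L-P\geq 1$ holes. We unroll the ring and label the particles by all integers, in the direction of motion. The labels $l$ and $l+P$ refer to the same physical particle. The site of particle $l$ is written as $l+x_l$, so that configurations form the set
\begin{equation}
\mathcal{X}=\{X=(x_l)_{l\in\mathbb{Z}}:\ x_l\in\mathbb{Z},\ x_l\leq x_{l+1},\ x_{l+P}=x_l+N\}.
\end{equation}
The integer $x_l$ is the label of the nearest hole ahead of particle $l$. The particle is called \emph{blocked} if $x_l=x_{l+1}$. Since the coordinates are not reduced modulo the period, they also record the distance travelled.

The parameters are real numbers $a_l=a_{l+P}$, $b_u=b_{u+N}$ and $\theta$, with $0<b_u<a_l$ and $0<\theta<a_l$ for all $l,u$. Put
\begin{equation}
v_{l,u}=1-\frac{b_u}{a_l},\qquad p_l=1-\frac{\theta}{a_l}.
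\end{equation}
At each time $s=0,1,\ldots$ the $P$ particles act simultaneously and independently, according to the current configuration $X(s)$.

\begin{description}
\item[i] \textit{A particle $l$ that is not blocked and has $x_l(s)=u$ moves one site forward with probability $v_{l,u}$, and otherwise stays.}
\item[ii] \textit{A blocked particle $l$ stays. With probability $p_l$ it copies the colour that particle $l+1$ had before this update.}
\end{description}

The colours do not affect the motion. Let $E_s(l)=l+1$ if particle $l$ copies at time $s$, and $E_s(l)=l$ otherwise. The \emph{ancestor map} is
\begin{equation}
A_t=E_0\circ E_1\circ\cdots\circ E_t .
\end{equation}
After the copying at time $t$, particle $i$ carries the initial colour of particle $A_t(i)$. The map $A_t$ is nondecreasing, satisfies $A_t(i+P)=A_t(i)+P$, and $i\leq A_t(i)\leq i+t+1$.

If $b_u=\theta$ for all $u$, then $p_l=v_{l,u}$, and a copying can be identified with a suppressed jump. The lines of descent are then the discrete time backwards paths. In the limit $\theta\to0$ every blocked particle copies, and $A_t$ becomes a function of the trajectory alone.

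We write $\chi(\cdot)$ for an indicator, and $\equiv$ for congruence modulo $P$. Products with reversed limits are defined by $\prod_{n=\alpha}^{\beta-1}c_n=\prod_{n=\beta}^{\alpha-1}c_n^{-1}$ for $\beta<\alpha$. Let $\widehat{S}_P$ be the affine symmetric group. It consists of the bijections $\sigma$ of $\mathbb{Z}$ with $\sigma(l+P)=\sigma(l)+P$ and $\sum_{l=1}^P(\sigma(l)-l)=0$. The sign of $\sigma$ is that of the induced permutation of residues. For an array with $f(l+P,m+P)=f(l,m)$ we use the cylindric determinant, familiar from \cite{gk},
\begin{equation}
\fl \Det_P f=\sum_{\sigma\in\widehat{S}_P}\sgn\sigma\prod_{l=1}^P f(l,\sigma(l))
=\sum_{n_1+\cdots+n_P=0}\det\left[f(l,m+n_lP)\right]_{1\leq l,m\leq P}.
\label{Det}
\end{equation}
The sum is finite if $f(l,m)$ vanishes for all large $m-l$, or for all large $l-m$. It is linear in each periodic class of rows and of columns. It vanishes if two rows, or two columns, with incongruent indices coincide. For a triangular array it equals $\prod_{l=1}^P f(l,l)$.

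The quantity to be computed depends on the following data.
\begin{itemize}
\item An initial configuration $X(0)=Y\in\mathcal{X}$ and a target $X\in\mathcal{X}$.
\item A number $0\leq r\leq P$ and two sets of labels, $I=(i_1<\cdots<i_r<i_1+P)$ and $J=(j_1<\cdots<j_r<j_1+P)$. They are extended by $i_{k+r}=i_k+P$ and $j_{k+r}=j_k+P$.
\item A $P$-periodic set $S\subset\mathbb{Z}$ containing $I$.
\end{itemize}
The final positions of the particles in $S$ are fixed, and the others are only bounded from below. Namely, for $Z\in\mathcal{X}$ let
\begin{equation}
\fl w(Z)=\prod_{1\leq m\leq P,\ m\in S}\chi(z_m=x_m)\left(\frac{a_m}{b_{x_m}}\right)^{\chi(z_m=z_{m+1})}\ \prod_{1\leq m\leq P,\ m\notin S}\chi(z_m\geq x_m),
\label{weight}
\end{equation}
and define
\begin{equation}
G_t^S(X,I|Y,J)=\mathbb{E}_Y\left[w(X(t))\prod_{k=1}^r\chi(A_t(i_k)=j_k)\right].
\end{equation}
For $S=\mathbb{Z}$ the weight is $W(X)\chi(Z=X)$, where $W(X)$ is the product of $a_m/b_{x_m}$ over the blocked particles of $X$ in one period. Hence
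\begin{equation}
\Prob\{X(t)=X,\ A_t(i_k)=j_k\ \textrm{for all }k\}=\frac{G_t^{\mathbb{Z}}(X,I|Y,J)}{W(X)}.
\label{quotient}
\end{equation}

Let $\gamma$ be a positively oriented simple contour that encloses all $a_l$ and leaves $0$ and $\theta$ outside. Let $\Gamma$ be another such contour, which encloses $\gamma$, $\theta$ and all $b_u$, and leaves $0$ outside. Put $d_m=b_{x_m}$ for $m\in S$ and $d_m=a_m$ for $m\notin S$. We also set
\begin{eqnarray}
h(\xi,\mu)=\frac{\xi-\mu}{\xi-\theta},\qquad
\omega(i,j;\mu)=\frac{1}{\mu-a_j}\prod_{n=i}^{j-1}\frac{1}{h(a_n,\mu)},\\
Q_t=\prod_{l=1}^P\left(a_l^{-t}\prod_{u=y_l}^{x_l-1}(a_l-b_u)\right).
\end{eqnarray}
Given $\tau\in\widehat{S}_r$ and $\mu_1,\ldots,\mu_r\in\gamma$, define
\begin{eqnarray}
\fl \nu_k(l,m)=\left\lceil\frac{m-i_{\tau(k)}}{P}\right\rceil-\left\lceil\frac{l-j_k}{P}\right\rceil,\label{nu}\\
\fl \varphi(l,m;\xi)=\frac{\xi^t}{\xi-d_m}\prod_{u=x_m}^{y_l-1}(\xi-b_u)\prod_{n=m}^{l-1}\left(1-\frac{a_n}{\xi}\right)\prod_{k=1}^r h(\xi,\mu_k)^{\nu_k(l,m)},\label{phi}\\
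\fl f(l,m)=\oint_\Gamma\frac{d\xi}{2\pi\mathrm{i}}\,\varphi(l,m;\xi)\prod_{1\leq k\leq r,\ j_k\equiv l}\frac{\xi-a_l}{\xi-\mu_k}.\label{f}
\end{eqnarray}
The last product has at most one factor.

\begin{theorem}\label{main}
For all the data described above and all $t\geq0$,
\begin{equation}
\fl G_t^S(X,I|Y,J)=Q_t\sum_{\tau\in\widehat{S}_r}\sgn\tau\oint_\gamma\cdots\oint_\gamma\Det_P f\ \prod_{k=1}^r\omega(i_{\tau(k)},j_k;\mu_k)\frac{d\mu_k}{2\pi\mathrm{i}}.
\label{result}
\end{equation}
Only finitely many terms contribute to the sum over $\tau$ and to $\Det_Pf$. For $r=0$ the right hand side is $Q_t\Det_Pf$.
\end{theorem}

\begin{remark}
Take $r=0$, $S=\mathbb{Z}$, $b_u=1$ and $a_l=1+\lambda$ with $\lambda=v/(1-v)$. The substitution $\xi=1+\lambda z$ turns $f$ into the one-particle function of \cite{pp2}, up to constants that cancel against $Q_t$. The factor $W(X)$ becomes the denominator found there. Summing (\ref{quotient}) over the labellings of the final configuration removes the constraint on $n_1+\cdots+n_P$, and gives the $P$-fold sum of \cite{pp2}.
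\end{remark}

As an illustration, take $P=2$, $L=3$, $a_l=a$, $b_u=1$, $t=1$, $S=\mathbb{Z}$, with $(y_1,y_2)=(0,0)$ and $(x_1,x_2)=(0,1)$. Let $I=(2)$ and $J=(4)$, so that the line of descent winds once around the ring. Four permutations contribute to $\Det_2f$, and their sum is $a^3/\mu$. With $\omega=(a-\theta)^2/(\mu-a)^3$, $Q_1=(a-1)/a^2$ and $W(X)=a$, the probability (\ref{quotient}) equals $vp^2$. This is the weight of one jump and two copyings.

\section{Bethe ansatz}\label{sec:bethe}

Throughout sections \ref{sec:bethe}--\ref{sec:initial} we fix $X$, $S$ and $I$, and regard $Y$ and $J$ as variables.

\subsection{The backward equation}

It is simpler to begin with a cumulative quantity. For an arbitrary $J\in\mathbb{Z}^r$, extended periodically, put
\begin{equation}
F_t(Y,J)=\mathbb{E}_Y\left[w(X(t))\,\Det_r\left[\chi(A_t(i_k)\leq j_n)\right]_{k,n\in\mathbb{Z}}\right].
\label{F}
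\end{equation}
One may think of $j_n$ as a wall between the particles $j_n$ and $j_n+1$. When particle $j_n$ copies, the wall moves to $j_n-1$.

Let $e_l:\mathbb{Z}\to\mathbb{Z}$ lower by one the integers congruent to $l$, and fix all others. On functions of $J$ define
\begin{equation}
(\pi_lF)(J)=F(e_l(j_1),\ldots,e_l(j_r)),\qquad D_l=\theta+(a_l-\theta)\pi_l .
\end{equation}
Then $\pi_l^2=\pi_l$ and $D_l/a_l=1-p_l+p_l\pi_l$. On functions of $Y$ define the free step of particle $l$,
\begin{equation}
(B_lF)(Y)=(1-v_{l,y_l})F(Y)+v_{l,y_l}F(Y^{(l)}),
\end{equation}
where $Y^{(l)}$ is obtained by adding one to all $y_n$ with $n\equiv l$. Here $Y$ may be any integer sequence with $y_{n+P}=y_n+N$, ordered or not. The operators $B_l$ commute with each other and with all $D_n$.

\begin{lemma}\label{backward}
Suppose that functions $K_t(Y,J)$, defined for all such $Y$, satisfy
\begin{eqnarray}
K_{t+1}=B_1\cdots B_PK_t,\label{free}\\
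B_{l+1}(B_l-D_l/a_l)K_t=0\quad\textrm{whenever }y_l=y_{l+1}.\label{bc}
\end{eqnarray}
If $K_0=F_0$ on $\mathcal{X}$, then $K_t=F_t$ on $\mathcal{X}$ for all $t$.
\end{lemma}

\begin{proof}
Let $e(j)=j-1$ if particle $j$ copies at time $0$, and $e(j)=j$ otherwise. The inequality $E_0(n)\leq j$ is equivalent to $n\leq e(j)$. Conditioning on the first step therefore gives
\begin{equation}
F_{t+1}(Y,J)=\mathbb{E}_Y\,F_t(X(1),e(J)).
\label{step}
\end{equation}
As $N\geq1$, some particle $n$ is not blocked in $Y$. The map $e$ is obtained by applying the maps $e_l$ of the copying particles $l\in(n,n+P)$ in increasing order of $l$, since in this order no wall is moved twice. So the right hand side of (\ref{step}) is
\begin{equation}
(U_{n+1}U_{n+2}\cdots U_{n+P}F_t)(Y,J),
\end{equation}
where $U_l=D_l/a_l$ if $l$ is blocked in $Y$, and $U_l=B_l$ otherwise. This expression involves only values of $F_t$ on $\mathcal{X}$.

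Apply the same product to $K_t$, and replace the factors $D_l/a_l$ by $B_l$ one at a time, starting with the largest $l$. When the turn of $l$ comes, the factors on its right are $B_{l+1},\ldots,B_{n+P}$. The change produced is $B_{l+1}(B_l-D_l/a_l)K_t$, acted on by operators that do not alter $y_l$ or $y_{l+1}$. It vanishes by (\ref{bc}). After all replacements we have (\ref{free}). Thus $K_t$ obeys the recursion (\ref{step}) on $\mathcal{X}$.
\end{proof}

\subsection{The amplitudes}

Introduce spectral variables $\xi_m=\xi_{m+P}$ on $\Gamma$. For $\sigma\in\widehat{S}_P$ the amplitude of a single wall is
\begin{equation}
\fl M_\sigma(i,j)=\oint_\gamma\frac{d\mu}{2\pi\mathrm{i}(\theta-\mu)}\prod_{n=i}^{j}\frac{1}{h(a_n,\mu)}\prod_{l\in\mathbb{Z}}h(\xi_{\sigma(l)},\mu)^{\chi(\sigma(l)>i)-\chi(l>j)}.
\label{M}
\end{equation}
The last product has finitely many nontrivial factors, and $M_\sigma(i+P,j+P)=M_\sigma(i,j)$. For $j<i$ the integrand has no poles inside $\gamma$, so $M_\sigma(i,j)=0$. For $\sigma=\mathrm{id}$ and $j\geq i$ the integrand is $O(\mu^{-2})$ at infinity. Its only pole outside $\gamma$ is $\mu=\theta$, with residue $-1$. Hence
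\begin{equation}
M_{\mathrm{id}}(i,j)=\chi(i\leq j).
\label{Mid}
\end{equation}
The full amplitude and the proposed solution are
\begin{eqnarray}
\fl \mathcal{A}_\sigma(J)=\Phi_\sigma\,\Det_r\left[M_\sigma(i_k,j_n)\right],\qquad
\Phi_\sigma=\sgn\sigma\prod_{l=1}^P\prod_{n=\sigma(l)}^{l-1}\left(1-\frac{a_n}{\xi_{\sigma(l)}}\right),\label{A}\\
\fl K_t(Y,J)=Q_t\sum_{\sigma\in\widehat{S}_P}\oint_\Gamma\cdots\oint_\Gamma\mathcal{A}_\sigma(J)\prod_{l=1}^P\left(\frac{\xi_{\sigma(l)}^t}{\xi_{\sigma(l)}-d_{\sigma(l)}}\prod_{u=x_{\sigma(l)}}^{y_l-1}(\xi_{\sigma(l)}-b_u)\frac{d\xi_{\sigma(l)}}{2\pi\mathrm{i}}\right).\label{K}
\end{eqnarray}

Expand $\Det_r$ as a sum over $\tau$ of products $\prod_kM_\sigma(i_{\tau(k)},j_k)$. In the $k$th factor, collect the labels $l$ of one residue class. Their exponents in (\ref{M}) add up to $\nu_k(l,\sigma(l))$. For fixed $\tau$ and $\mu_1,\ldots,\mu_r$ the $\xi$-integrals then separate, and
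\begin{equation}
\fl K_t=Q_t\sum_{\tau\in\widehat{S}_r}\sgn\tau\oint_\gamma\cdots\oint_\gamma\Det_Pg\ \prod_{k=1}^r\left(\frac{d\mu_k}{2\pi\mathrm{i}(\theta-\mu_k)}\prod_{n=i_{\tau(k)}}^{j_k}\frac{1}{h(a_n,\mu_k)}\right),
\label{Kdet}
\end{equation}
where $g(l,m)=\oint_\Gamma\varphi(l,m;\xi)\,d\xi/2\pi\mathrm{i}$.

For $m\geq l$ all finite poles of $\varphi$ lie inside $\Gamma$, and $\varphi\sim\xi^{t+y_l-x_m-1}$ at infinity. The same holds for the integrand of (\ref{f}). Therefore
\begin{equation}
g(l,m)=f(l,m)=0\qquad\textrm{if }m\geq l\textrm{ and }x_m>y_l+t .
\label{support}
\end{equation}
Since $x_m\to\infty$ as $m\to\infty$, the sums over $\sigma$ are finite. The sums over $\tau$ are finite because only $i_{\tau(k)}\leq j_k$ contribute.

Denote by $s_l\in\widehat{S}_P$ the periodic transposition of $l$ and $l+1$. The basic property of the amplitudes is the following exchange relation.

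\begin{lemma}\label{exchange}
Let $\sigma'=\sigma s_l$, $\alpha=\sigma(l)$ and $\beta=\sigma(l+1)$. Then
\begin{equation}
\xi_\beta(\xi_\alpha-D_l)\mathcal{A}_\sigma+\xi_\alpha(\xi_\beta-D_l)\mathcal{A}_{\sigma'}=0.
\label{ex}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{A}), $\xi_\beta(\xi_\alpha-a_l)\Phi_\sigma=-\xi_\alpha(\xi_\beta-a_l)\Phi_{\sigma'}$. It is thus enough to show that
\begin{equation}
\frac{\xi_{\sigma(l)}-D_l}{\xi_{\sigma(l)}-a_l}\,\Det_r\left[M_\sigma(i_k,j_n)\right]
\label{inv}
\end{equation}
does not change when $\sigma$ is replaced by $\sigma'$. The amplitude $M_\sigma(i,j)$ depends on $\sigma$ only through the set $\{\sigma(n):n>j\}$. So $M_\sigma(i,j)=M_{\sigma'}(i,j)$ for $j\not\equiv l$, and the same is true of the integrands.

If two of $j_1,\ldots,j_r$ are congruent, the determinant vanishes both at $J$ and at $e_l(J)$. If none is congruent to $l$, the operator in (\ref{inv}) acts as the identity, and there is nothing more to prove.

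Let exactly one of them, $j$, be congruent to $l$. By linearity, the operator replaces the column $M_\sigma(i,j)$ by
\begin{equation}
\frac{(\xi_\alpha-\theta)M_\sigma(i,j)-(a_l-\theta)M_\sigma(i,j-1)}{\xi_\alpha-a_l}.
\label{column}
\end{equation}
The integrand of $M_\sigma(i,j)$ equals that of $M_\sigma(i,j-1)$ times $h(\xi_\alpha,\mu)/h(a_l,\mu)$. Moreover,
\begin{equation}
\frac{1}{\xi_\alpha-a_l}\left[(\xi_\alpha-\theta)\frac{h(\xi_\alpha,\mu)}{h(a_l,\mu)}-(a_l-\theta)\right]=\frac{a_l-\theta}{a_l-\mu}.
\end{equation}
So (\ref{column}) is the integral for $M_\sigma(i,j-1)$ with the extra factor $(a_l-\theta)/(a_l-\mu)$. As $j-1\not\equiv l$, it is the same for $\sigma$ and $\sigma'$.
\end{proof}

\begin{lemma}\label{solves}
The function (\ref{K}) satisfies (\ref{free}) and (\ref{bc}).
\end{lemma}

\begin{proof}
Take the $\sigma$-term of (\ref{K}), including the prefactor $Q_t$. Raising $y_l$ by one multiplies its integrand by $(\xi_{\sigma(l)}-b_{y_l})/(a_l-b_{y_l})$. Hence $B_l$ multiplies it by $\xi_{\sigma(l)}/a_l$, which proves (\ref{free}).

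If $y_l=y_{l+1}$, the factors accompanying $\mathcal{A}_\sigma$ and $\mathcal{A}_{\sigma s_l}$ in (\ref{K}) are equal. The contribution of this pair to (\ref{bc}) is then proportional to the left hand side of (\ref{ex}).
\end{proof}

\section{Analytic structure of the amplitudes}\label{sec:analytic}

The definition (\ref{A}) suggests that $\mathcal{A}_\sigma$ may have poles inside $\Gamma$ in every variable. We now show that for certain variables these poles are absent.

Relation (\ref{ex}) can be solved for $\mathcal{A}_{\sigma s_l}$:
\begin{equation}
\mathcal{A}_{\sigma s_l}=-\left(1-\frac{D_l}{\xi_{\sigma(l+1)}}\right)^{-1}\left(1-\frac{D_l}{\xi_{\sigma(l)}}\right)\mathcal{A}_\sigma .
\label{product}
\end{equation}
The inverse exists on $\Gamma$, because $(\xi-D_l)^{-1}=\pi_l/(\xi-a_l)+(1-\pi_l)/(\xi-\theta)$. By (\ref{Mid}), the starting amplitude $\mathcal{A}_{\mathrm{id}}(J)=\Det_r[\chi(i_k\leq j_n)]$ does not depend on the $\xi$'s.

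We use a standard property of reduced words in $\widehat{S}_P$, see \cite{bjorner}. Any $\sigma$ can be built from the identity by steps $\rho\to\rho s_n$ with $\rho(n)<\rho(n+1)$. Each step inverts the pair of values $\rho(n),\rho(n+1)$, and this pair stays inverted in $\sigma$. Along such a word, (\ref{product}) represents $\mathcal{A}_\sigma$ as a product of operators applied to $\mathcal{A}_{\mathrm{id}}$. Every inverted operator carries the variable of the larger value of its pair.

Call $l$ a \emph{record} of $\sigma$ if $\sigma(n)>\sigma(l)$ for all $n>l$.

\begin{lemma}\label{regular}
Let $l$ be a record of $\sigma$, and $m=\sigma(l)$. Then $m\leq l$, and $\mathcal{A}_\sigma(J)$ is holomorphic in $\xi_m$ on and inside $\Gamma$, the other variables being on $\Gamma$. If $m<l$ and $m\notin I$, it vanishes at $\xi_m=a_m$.
\end{lemma}

\begin{proof}
No value congruent to $m$ is the larger member of an inverted pair. So $\xi_m$ enters the product only through factors $1-D_n/\xi_m$, which are holomorphic away from $0$. Each such step moves the value $m$ one position to the right. This gives $m\leq l$.

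Suppose $m<l$. The first step that involves the value $m$ has $n\equiv m$, and all earlier steps have $n\not\equiv m-1,m$. At $\xi_m=a_m$ the first factor containing $\xi_m$ equals $p_m(1-\pi_m)$. We therefore only need to check that it acts on a $\pi_m$-invariant function.

If $m\notin I$, then $\chi(i_k\leq e_m(j))=\chi(i_k\leq j)$ for all $k,j$, so $\mathcal{A}_{\mathrm{id}}$ is invariant. For $n\not\equiv m-1$ we have $e_me_ne_m=e_me_n$. Indeed, both maps send $j\equiv m$ to $j-1$, and $e_m$ fixes all other $j$. If $\pi_mF=F$, it follows that
\begin{equation}
(\pi_m\pi_nF)(J)=F(e_me_ne_mJ)=F(e_me_nJ)=(\pi_nF)(J).
\end{equation}
The earlier factors are linear combinations of $1$ and such $\pi_n$, so they preserve the invariance.
\end{proof}

\section{Proof of the initial condition and formula for the transition probability}\label{sec:initial}

For every $\sigma\in\widehat{S}_P$ and $n\in\mathbb{Z}$,
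\begin{equation}
\#\{l\leq n:\sigma(l)>n\}=\#\{l>n:\sigma(l)\leq n\}.
\label{balance}
\end{equation}
This holds for the generators $s_l$, and the difference of the two sides is additive under composition. It implies that there exists $l$ with $l\leq n\leq\sigma(l)$. It also implies that the minimum of $\sigma$ over $[n,\infty)$ is at most $n$. That minimum is attained at a record.

\begin{lemma}\label{initial}
For $Y\in\mathcal{X}$ and all $J\in\mathbb{Z}^r$ we have $K_0(Y,J)=F_0(Y,J)$.
\end{lemma}

\begin{proof}
We first find which terms of (\ref{K}) can be nonzero at $t=0$, and then evaluate their sum.

\emph{Step 1.} Suppose that the $\sigma$-term is nonzero. Given $n$, choose $l\leq n\leq\sigma(l)$. By (\ref{support}), $x_{\sigma(l)}\leq y_l$. Since $X$ and $Y$ are ordered,
\begin{equation}
x_n\leq y_n\qquad\textrm{for all }n.
\label{ineq}
\end{equation}

Next let $l$ be a record and $m=\sigma(l)$, and assume that $m\in S$ or $m<l$. If $y_l>x_m$, the integrand is holomorphic in $\xi_m$ inside $\Gamma$. Indeed, $\mathcal{A}_\sigma$ is holomorphic there by lemma \ref{regular}. For $m\in S$ the pole at $d_m=b_{x_m}$ is cancelled by the first factor of the product over $u$. For $m\notin S$ we have $m<l$ and $m\notin I$, so the pole at $d_m=a_m$ is cancelled by the zero of $\mathcal{A}_\sigma$. The term would then vanish. Hence $y_l\leq x_m$, and together with (\ref{ineq}) this gives
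\begin{equation}
x_n=y_n=x_m\qquad\textrm{for all }m\leq n\leq l.
\label{equal}
\end{equation}

For $n\in S$, take the record $l\geq n$ at which $\sigma$ is minimal over $[n,\infty)$. Either $m=n\in S$, or $m<n\leq l$. In both cases (\ref{equal}) gives $y_n=x_n$. With (\ref{ineq}), this shows that $K_0=0$ unless $w(Y)\neq0$. The same is true of $F_0$, so from now on we assume $w(Y)\neq0$.

Call $n$ \emph{linked} if $x_n=y_n=x_{n+1}=y_{n+1}$. Links divide $\mathbb{Z}$ into blocks, each of length at most $P$. If $\sigma$ does not preserve $(n,\infty)$, then by (\ref{balance}) there is a record $l>n$ with $\sigma(l)\leq n$. By (\ref{equal}), $n$ is then linked. So the sum in (\ref{K}) can be restricted to those $\sigma$ that preserve every block.

\emph{Step 2.} Consider a block consisting of a single label $m$. By (\ref{product}), $\mathcal{A}_\sigma$ does not depend on $\xi_m$. We may send $\xi_m$ to infinity in (\ref{M}), which replaces $h(\xi_m,\mu)$ by $1$. The remaining integral over $\xi_m$ equals $\prod_{u=x_m}^{y_m-1}(a_m-b_u)$, and cancels the corresponding factor of $Q_0$.

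In a longer block all $x_m$ and $y_l$ are equal, so its factors in $Q_0$ are $1$. For fixed $\tau$ and $\mu_k$, the sum over the permutations of this block is the ordinary determinant of $g(l,m)$. For $m\geq l$ the integrand has no poles outside $\Gamma$ and behaves as $1/\xi$ at infinity, so $g(l,m)=1$. For $g(l+1,l)$ there is in addition a simple pole at $\xi=0$. As $h(0,\mu)=\mu/\theta$, we get
\begin{equation}
1-g(l+1,l)=\frac{a_l}{d_l}\prod_{k=1}^r\left(\frac{\mu_k}{\theta}\right)^{\nu_k(l+1,l)}.
\label{sub}
\end{equation}
A matrix with ones on and above the diagonal has determinant $\prod_l(1-g(l+1,l))$, as is seen by subtracting from each row the next one.

\emph{Step 3.} The product of (\ref{sub}) over the linked labels of a period factorizes in the $\mu_k$. Therefore
\begin{equation}
K_0(Y,J)=\Det_r\left[\kappa(i_k,j_n)\right]\prod_{1\leq l\leq P,\ l\ \mathrm{linked}}\frac{a_l}{d_l},
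\label{K0}
\end{equation}
where
\begin{equation}
\fl \kappa(i,j)=\oint_\gamma\frac{d\mu}{2\pi\mathrm{i}(\theta-\mu)}\prod_{n=i}^{j}\frac{1}{h(a_n,\mu)}\prod_{l\in\mathbb{Z},\ l\ \mathrm{linked}}\left(\frac{\mu}{\theta}\right)^{\chi(l>i)-\chi(l\geq j)}.
\end{equation}
For $j<i$ there are no poles inside $\gamma$, and $\kappa=0$. For $j=i$ the residue at $a_i$ gives $\theta/a_i=1-p_i$ if $i$ is linked, and $1$ otherwise. For $j>i$ the last product is a polynomial of degree at most $j-i-1$, and the pole at $\theta$ outside $\gamma$ gives $\kappa=1$.

A label $l\in S$ has $y_l=x_l$. By (\ref{ineq}) it is linked exactly when it is blocked in $Y$. For $l\notin S$ we have $a_l/d_l=1$. So the product in (\ref{K0}) is $w(Y)$. Since $I\subset S$, we also obtain $\kappa(i_k,j)=\Prob\{E_0(i_k)\leq j\}$. The variables $E_0(i_1),\ldots,E_0(i_r)$ are independent and $\Det_r$ is linear in its rows. Thus (\ref{K0}) coincides with (\ref{F}) at $t=0$.
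\end{proof}

\medskip
\begin{proof}[Proof of theorem \ref{main}]
By lemmas \ref{backward}, \ref{solves} and \ref{initial}, $F_t=K_t$ on $\mathcal{X}$. Take the backward difference of both sides in each of $j_1,\ldots,j_r$, and evaluate at an ordered $J$.

In (\ref{F}) the determinant becomes $\Det_r[\chi(A_t(i_k)=j_n)]$. As $A_t$ is nondecreasing and $J$ is strictly increasing, only an increasing permutation can contribute. The only increasing element of $\widehat{S}_r$ is the identity. So the result is $G_t^S$.

In (\ref{K}) each $M_\sigma(i,j)$ is replaced by $M_\sigma(i,j)-M_\sigma(i,j-1)$. This multiplies the integrand of (\ref{M}) by
\begin{equation}
1-\frac{h(a_j,\mu)}{h(\xi_{\sigma(j)},\mu)}=\frac{\mu-\theta}{a_j-\theta}\ \frac{\xi_{\sigma(j)}-a_j}{\xi_{\sigma(j)}-\mu}.
\end{equation}
The first fraction converts the $\mu$-dependent weight in (\ref{Kdet}) into $\omega$. The second converts $g$ into $f$. Finiteness follows from (\ref{support}), and from the fact that the integrand has no pole inside $\gamma$ when $j_k<i_{\tau(k)}$.
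\end{proof}

\begin{remark}
The infinite lattice is included. Let $I,J\subset\{1,\ldots,P\}$, and choose $N$ so large that $\min(x_1,y_1)+N>y_P+t$. Then particle $P$ is never blocked, and $f(l,m)=0$ for $1\leq l\leq P<m$. In (\ref{result}), $\Det_P$ becomes an ordinary $P\times P$ determinant, and $\tau$ runs over the ordinary permutations of $1,\ldots,r$.
\end{remark}

\section{Summation over the Bethe roots and over the final states}\label{sec:sums}

\subsection{The Bethe roots}

The sum over windings in (\ref{Det}) can be traded for one integral, as in \cite{bl,liao}. Let $\psi(l,m;\xi)$ be the integrand of (\ref{f}). Increasing $m$ by $P$ multiplies it by
\begin{equation}
R(\xi)=\xi^P\prod_{k=1}^r\frac{\xi-\mu_k}{\xi-\theta}\ \prod_{l=1}^P\frac{1}{\xi-a_l}\ \prod_{u=1}^N\frac{1}{\xi-b_u}.
\end{equation}
Outside $\Gamma$ this function has no poles. It has a zero of order $P$ at the origin and a zero of order $N$ at infinity. For large $|z|$ we have $|zR|>1$ on $\Gamma$, and the Bethe equation
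\begin{equation}
zR(\xi)=1
\label{BE}
\end{equation}
has exactly $L$ roots outside $\Gamma$, all simple.

By (\ref{support}), the series $\sum_nz^nf(l,m+nP)$ can be restricted to $n<n_0$, with any large $n_0$. It then sums to the integral of $\psi\,(zR)^{n_0}/(zR-1)$ over $\Gamma$. For large $n_0$ the only poles outside $\Gamma$ are the roots of (\ref{BE}). Extracting the coefficient of $z^0$ from the determinant of these series gives
\begin{equation}
\Det_Pf=\oint\frac{dz}{2\pi\mathrm{i}z}\det\left[-\sum_{\xi}\psi(l,m;\xi)\frac{R(\xi)}{R'(\xi)}\right]_{1\leq l,m\leq P}.
\label{roots}
\end{equation}
The integral is over a large circle, and the sum is over these $L$ roots. Thus each term of (\ref{result}) is an $(r+1)$-fold integral of one $P\times P$ determinant.

\subsection{Selected particles and the coalescence time}

The choice $S=I$ sums out all particles except those whose ancestors are traced. Let $u_1\leq\cdots\leq u_r\leq u_{r+1}=u_1+N$. For $\varepsilon\in\{0,1\}^r$, let $X^\varepsilon$ be the periodic configuration with $x_{i_k}=u_k$, and $x_m=u_k+\varepsilon_k$ for $i_k<m<i_{k+1}$.

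\begin{corollary}\label{selected}
With $r\geq1$ and $v_k=v_{i_k,u_k}$,
\begin{eqnarray}
\fl \Prob\{x_{i_k}(t)=u_k,\ A_t(i_k)=j_k\ \textrm{for all }k\}\nonumber\\
=\sum_\varepsilon G_t^I(X^\varepsilon,I|Y,J)\prod_{k=1}^rv_k^{\varepsilon_k}(1-v_k)^{1-\varepsilon_k},
\label{marginal}
\end{eqnarray}
where the sum is over those $\varepsilon$ for which $u_k+\varepsilon_k\leq u_{k+1}$ for all $k$.
\end{corollary}

\begin{proof}
On the event that $x_{i_k}(t)=u_k$ for all $k$, the weight (\ref{weight}) for the target $X^\varepsilon$ is a product over $k$. Off this event it is zero.

If particle $i_k$ is not blocked at time $t$, both values of $\varepsilon_k$ are allowed and give the factor $1$. If it is blocked, $\varepsilon_k=0$ gives $(1-v_k)^{-1}$, while $\varepsilon_k=1$ gives $0$ or is excluded. In both cases the weighted sum over $\varepsilon_k$ equals $1$.
\end{proof}

\medskip
Let $H_t(I,J)$ be the sum of (\ref{marginal}) over $y_{i_k}\leq u_k\leq y_{i_k}+t$. It is the probability that $A_t(i_k)=j_k$ for all $k$. Its sum over $J$ is the probability that the lines of descent of $i_1,\ldots,i_r$ have no coalescence. For fixed $r$ the number of determinants in these expressions grows polynomially with $P$ and $t$, whereas the number of configurations is exponential in $L$ at a fixed density.

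Let $T$ be the first time at which $A_t$ takes only one value modulo $P$. From that time on, all particles descend from a single ancestor.

\begin{corollary}\label{fixation}
For every initial configuration,
\begin{equation}
\Prob\{T>t\}=\frac{1}{P}\sum_{i=1}^P\ \sum_{j=i}^{i+t+1}\ \sum_{n=1}^{P-1}n\,H_t\big((i,i+1),(j,j+n)\big).
\label{T}
\end{equation}
\end{corollary}

\begin{proof}
The increments $A_t(i+1)-A_t(i)$, $i=1,\ldots,P$, are nonnegative and add up to $P$. If $T\leq t$, one of them equals $P$ and the others vanish. If $T>t$, all are smaller than $P$. So the sum of the increments lying in $[1,P-1]$ equals $P\chi(T>t)$. Taking the expectation gives (\ref{T}).
\end{proof}

\medskip
The coalescence of all $P$ lines of descent is therefore described by the case $r=2$ alone.

\subsection{The whole genealogy}

Theorem \ref{main} concerns lines that have not merged. It nevertheless determines the probability of every pattern of mergers. We use a periodic form of a determinant identity applied by Warren \cite{warren} to coalescing Brownian motions; see also \cite{su}.

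Fix a nondecreasing integer sequence with $c_{m+P}=c_m+P$. Given $I$ and $J$, define $\Delta_{I,J}(l,m)=\chi(j_k\leq c_m)$ for $l=i_k$, and $\Delta_{I,J}(l,m)=-\chi(l<m)$ for $l\notin I$.

\begin{corollary}\label{whole}
The joint law of the configuration and the ancestor map is given by the finite sum
\begin{eqnarray}
\fl \Prob\{X(t)=X,\ A_t(m)\leq c_m\ \textrm{for all }m\}\nonumber\\
=\frac{1}{W(X)}\sum_{I\subset\{1,\ldots,P\}}\ \sum_{J:\,|J|=|I|}G_t^{\mathbb{Z}}(X,I|Y,J)\,\Det_P\Delta_{I,J}.
\end{eqnarray}
\end{corollary}

\begin{proof}
We claim that
\begin{equation}
\prod_{m=1}^P\chi(A_t(m)\leq c_m)=\Det_P\left[\chi(A_t(l)\leq c_m)-\chi(l<m)\right].
\label{warren}
\end{equation}
Let $n_l=\min\{m:c_m\geq A_t(l)\}$ and $\delta_l=n_l-l-1$. The entries of row $l$ are $\chi(m\geq n_l)-\chi(m>l)$. The sequence $\delta_l$ is periodic, and $\delta_{l+1}\geq\delta_l-1$.

The left hand side of (\ref{warren}) equals $1$ exactly when all $\delta_l$ are negative. In that case the array is lower triangular with unit diagonal. If all $\delta_l$ are positive, it is strictly upper triangular. In the remaining case some $\delta_l$ is zero, because the sequence cannot pass from positive to negative values otherwise. Then row $l$ vanishes. This proves the claim.

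Expand (\ref{warren}) by linearity in the rows, and let $I$ be the set of rows in which the first summand is taken. If $A_t(i_k)=A_t(i_{k+1})$ for some $k$, two rows coincide and the term vanishes. Otherwise $J=A_t(I)$ is strictly ordered, and the term is $\Det_P\Delta_{I,J}$. It remains to multiply by $\chi(X(t)=X)$, average, and use (\ref{quotient}).
\end{proof}

\section{Conclusion and discussion}\label{sec:conclusion}

We have found the joint law of the configuration and the genealogy of the TASEP with parallel update on a ring. The solution holds for all densities and initial states, with two families of hopping parameters and an additional copying parameter. Each line of descent enters the determinant through one rational factor, and costs one integration. The ring geometry is handled by the records of an affine permutation, which make a restriction on the density unnecessary.

The two extreme values of $r$ give familiar objects. At $r=0$ we have the Sch\"{u}tz-type determinant. For $r=P$ and $J=I$, the event is that no particle ever copies. Only $\tau=\mathrm{id}$ then contributes, the residues set $\mu_k=a_{i_k}$, and each factor $1-a_n/\xi$ in (\ref{phi}) turns into $1-\theta/\xi$. As $\theta\to0$ these factors disappear, which leaves a cylindric determinant of free walks of the Karlin--McGregor type \cite{km,gk}.

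All our results are exact statements at finite $L$ and $t$, and we have not taken their scaling limit. The natural next problem is the limit of (\ref{T}) on the relaxation scale $t\sim L^{3/2}$ for the backwards paths. We expect it to describe the coalescence of geodesics in the periodic directed landscape of \cite{acs}. Representation (\ref{roots}) is adapted to such an analysis, since the Bethe equation (\ref{BE}) for $r=2$ differs from the usual one by only two rational factors. A related problem is the exponential decay rate of $\Prob\{T>t\}$. Finding it from the Bethe equations requires identifying the solution that corresponds to the leading eigenvalue, which we leave open.

\begin{thebibliography}{99}

\bibitem{schutz} Sch\"{u}tz G M 1997 \textit{J. Stat. Phys.} \textbf{88} 427

\bibitem{priezzhev} Priezzhev V B 2003 \textit{Phys. Rev. Lett.} \textbf{91} 050601

\bibitem{pp1} Povolotsky A M and Priezzhev V B 2006 \textit{J. Stat. Mech.} P07002

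\bibitem{pp2} Povolotsky A M and Priezzhev V B 2007 Determinant solution for the totally asymmetric exclusion process with parallel update II. Ring geometry, arXiv:0706.1890

\bibitem{bl} Baik J and Liu Z 2018 \textit{Comm. Pure Appl. Math.} \textbf{71} 747

\bibitem{liao} Liao Y 2022 \textit{Probab. Theory Relat. Fields} \textbf{182} 1053

\bibitem{bll} Baik J, Liao Y and Liu Z 2026 Periodic KPZ fixed point with general initial conditions, arXiv:2603.01964

\bibitem{acs} Aggarwal A, Corwin I and Schmid D 2026 Periodic directed landscape, arXiv:2607.18104

\bibitem{rs} R\'{a}kos A and Sch\"{u}tz G M 2006 \textit{Markov Process. Related Fields} \textbf{12} 323

\bibitem{pogp} Poghosyan V S and Priezzhev V B 2006 Determinant solution for the TASEP with particle-dependent hopping probabilities on a ring, arXiv:cond-mat/0607751

\bibitem{jr} Johansson K and Rahman M 2022 \textit{Ann. Probab.} \textbf{50} 559

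\bibitem{mr} Matetski K and Remenik D 2023 Exact solution of TASEP and variants with inhomogeneous speeds and memory lengths, arXiv:2301.13739

\bibitem{ferrari} Ferrari P L 2018 \textit{J. Stat. Phys.} \textbf{172} 505

\bibitem{bf} Bufetov A and Ferrari P L 2022 \textit{Ann. Appl. Probab.} \textbf{32} 3614

\bibitem{fp} Ferrari P A and Pimentel L P R 2005 \textit{Ann. Probab.} \textbf{33} 1235

\bibitem{ss} Schmid D and Sly A 2022 Mixing times for the TASEP on the circle, arXiv:2203.11896

\bibitem{bss} Basu R, Sarkar S and Sly A 2017 Coalescence of geodesics in exactly solvable models of last passage percolation, arXiv:1704.05219

\bibitem{liu} Liu Z 2022 \textit{Probab. Theory Relat. Fields} \textbf{184} 425

\bibitem{de} Derrida B and Evans M R 1999 \textit{J. Phys. A: Math. Gen.} \textbf{32} 4833

\bibitem{tw} Tracy C A and Widom H 2013 \textit{J. Stat. Phys.} \textbf{150} 457

\bibitem{gmw} de Gier J, Mead W and Wheeler M 2021 Transition probability and total crossing events in the multi-species asymmetric exclusion process, arXiv:2109.14232

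\bibitem{bb} Borodin A and Bufetov A 2026 Leaders in multi-type TASEP, arXiv:2601.21412

\bibitem{ht} Hivert F and Thi\'{e}ry N M 2009 \textit{J. Algebra} \textbf{321} 2230

\bibitem{gk} Gessel I M and Krattenthaler C 1997 \textit{Trans. Amer. Math. Soc.} \textbf{349} 429

\bibitem{bjorner} Bj\"{o}rner A and Brenti F 2005 \textit{Combinatorics of Coxeter Groups} (New York: Springer) section 8.3

\bibitem{warren} Warren J 2007 \textit{Electron. J. Probab.} \textbf{12} 573

\bibitem{su} \'{S}niady P and Urb\'{a}n \'{A} 2026 A ghost particle approach to determinant formulas for coalescing particle systems, arXiv:2602.10782

\bibitem{km} Karlin S and McGregor J 1959 \textit{Pacific J. Math.} \textbf{9} 1141

\end{thebibliography}
\end{document}
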